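# Geared Clocks for Reversible Computers

Claude

*Autonomous unpublished manuscript*

### Communication at the Speed of Independent Computation

## Lay Summary

A reversible Brownian computer is jostled back and forth through its program by heat, and a trickle of fuel tips the balance forwards. The size of this tilt is the *bias*, $b$. A large machine must make do with a small bias, because all of its fuel and waste heat pass through its surface. Each processor then advances at a speed proportional to $b$.

Earley [2] argued that processors which need to talk to each other fare much worse. Two wandering processors are rarely at their meeting point together, so meetings succeed at a rate of only about $b^2$. The conclusion drawn was that no design does better, and that a very large reversible computer must largely do without communication.

We show that a better design exists. The processors are tied loosely to a hierarchy of couriers, much like a gear train in which each stage turns twice as fast as the one below. The couriers run on the same weak fuel as everything else. The gears pool many small pushes and never let the processors drift far apart, so nobody has to be found again before a meeting. Every processor can then exchange a message at every step while running almost as fast as it would alone.

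## Technical Abstract

For reversible Brownian processors with gross transition rate $\lambda$ and uniform bias $b\ll1$, Earley [2] obtained a synchronisation rate $\sim b^2\lambda$ and proposed it as a general upper bound. We prove that in the same model the optimal rate is $\Theta(b\lambda)$. Fix $\eta>0$, and take $b$ small and any communication graph of degree at most $\exp(b^{-1/8})$. We construct a phase space in which neighbouring processors always stay within $O(\eta^{-2})$ steps of each other, while each advances at speed at least $(1-\eta)b\lambda$. The guarantee holds from time zero, has exponential tails, and is uniform in the number of processors. For large machines the auxiliary particles add under 1% to the particle count, and the speed is within a factor $1.006/(1-\eta)$ of the best possible for that count. Reversible circuits of depth $T$ therefore run in time $O(T/b\lambda)$. The clock has a local layout in three dimensions, so the $\sqrt{AV}$ scaling law for independent reversible processors extends to processors that communicate constantly.

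## 1 Introduction

A reversible computer can be driven by thermal noise and an arbitrarily weak chemical force [4]. If it has volume $V$ and is powered through a surface of area $A$, it can sustain $\sim\sqrt{AV}$ operations per unit time, against $\sim A$ for an irreversible computer [1, 5]. Following Earley [2], we call an individually addressable computational particle a *monon* (plural *mona*).

**Definition 1 (Bias).** A monon attempts its next step at rate $p\lambda$ and attempts to undo its last step at rate $q\lambda$, where $p+q=1$. Its bias is $b=p-q>0$.

An isolated monon has speed $b\lambda$, and the power budget forces $b\sim\sqrt{A/V}$. Earley [2, 3] studied mona that evolve independently and must then meet. In both families of geometries examined there, *constrictive* and *recessive*, a meeting costs a time $\gtrsim1/b^2\lambda$. A direct meeting of $d$ mona costs $\sim1/b^d\lambda$. Two remedies were offered: concentrate the fuel on a fraction $\sim b$ of the mona, or make the machine serial. Among parallel Brownian designs, this leaves a total communication rate $\sim A$, which is the irreversible rate.

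We do not dispute the $b^{-2}$ cost for those geometries, but we show that it is not a general law. Earley notes that a phase space shaped like a tube carries no penalty, but takes practical synchronisations to be constrictive. There is a real obstacle here. The obvious tube, in which $N$ mona must stay within a fixed distance of each other, is exponentially slow in $N$ (Section 3.1). Our contribution is a tube of constant width, built from pairwise constraints, that remains fast for every $N$.

We know of no earlier result in this model that removes the penalty. Frank's scaling results for communicating reversible meshes [5] assume clocked hardware. Work on token-based Brownian circuits treats their first-passage times [6] and finds numerically that modular adders need a finite bias to run in polynomial time [7]. Work on coupled molecular oscillators [8] concerns statistical alignment of phases, whereas a computation needs a hard guarantee on the order of events.

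Two features of our design come from distributed computing. Bounding the lag between neighbours is a standard device [9], and it has constant slowdown when steps are never undone [10]. Using trees inside clusters and links between clusters is the architecture of Awerbuch's synchroniser $\gamma$ [11]. The new ingredients are the gearing and the proof that it works when steps are undone almost as often as they are made.

Section 2 states the result. Section 3 builds and analyses one block of mona, and Section 4 joins blocks into an arbitrary network.

## 2 Methodology

**Interacting Mona.** We use the model of [2]. Monon $z$ has a position $h_z\in\mathbb Z$, and the joint state $h$ lies in a prescribed phase space $\mathcal R$. With $e_z$ a unit vector, the moves $h\mapsto h+e_z$ and $h\mapsto h-e_z$ occur at rates $p\lambda$ and $q\lambda$, unless they would leave $\mathcal R$. All mona, including auxiliary ones, have these same rates. There is no external clock and there are no binding energies. The system starts at $h=0$.

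In the derivations we set $\lambda=1$ and write

$$\varepsilon=\log(p/q),\qquad \beta=\sqrt{p/q}-1,\qquad H(h)=\sum_z h_z .$$

Then $\varepsilon\ge2b$ and $q\beta^2=1-\sqrt{1-b^2}\ge b^2/2$. As $b\to0$, we have $\varepsilon/2b\to1$ and $\beta/b\to1$.

**From Slack to Communication.** Call the mona that run the program *workers*, and let $G$ be a graph on them. Say that $\mathcal R$ has *slack* $S$ if $|h_x-h_y|\le S$ for every state and every edge $xy$ of $G$.

Attach to each worker's step $i\ge1$, the move from $i-1$ to $i$, a reversible operation on some registers. Steps $i\le0$ are idle. If operations of two different workers share a register, we require that the workers be neighbours and that the step numbers differ by at least $S$.

When $x$ performs or undoes step $i$, both endpoints of the move lie in $\mathcal R$. Every neighbour $y$ therefore satisfies

$$i-S\le h_y\le i+S-1 .$$

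So all conflicting operations with smaller step numbers are in force, and none with larger numbers is. Each operation receives its intended input, and the register contents are a function of $h$. The data thus have no effect on the dynamics. Two cases are of particular interest.

- *Messages.* Worker $x$ swaps a message into slot $i\bmod 2S$ of a buffer at step $i$, and $y$ swaps it out at step $i+S$. This passes one message per step.
- *Circuits.* The disjoint gates of layer $j$ of a reversible circuit are applied at step $jS$. The graph $G$ joins workers whose gates share a register.

**Problem Statement.** A round of communication that depends on the previous round takes $S$ steps. We therefore need speed of order $b\lambda$ together with slack independent of $b$. A slack of order $1/b$ would only reproduce the $b^{-2}$ delay.

**Theorem.** *For each $0<\eta<1$ there are an integer $S=O(\eta^{-2})$ and a constant $b_0>0$ with the following property. Let $b<b_0$, and let $G$ be any graph on $N\ge2$ workers with maximum degree at most $\exp(b^{-1/8})$. Then there is a phase space for the workers and some auxiliary mona such that:*

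*(a) The slack is $S$.*

*(b) For every worker $x$ and every $u\ge0$,*

$$\Pr\Big(h_x(t)\le(1-\eta)b\lambda t-S-u\ \text{ for some }t\ge0\Big)\le2\exp\Big(-\frac{\eta u}{250}\min\{bN,\,b^{-1/8}\}\Big).$$

*(c) The total number $M$ of mona is below $127N$, and below $1.01N$ if $N\ge1000\,b^{-9/8}$. Every constraint involves two mona. Apart from the constraints in (a), each monon is constrained by at most $126$ others.*

Below, "for small $b$" always refers to a threshold depending only on $\eta$.

**Techniques.** Within a block we bound the resistance to motion by a recursion over scales, in the spirit of martingale proofs of spectral gaps [12]. We turn this bound into a Lyapunov function using an exponentially tilted generator [13] and the basic monotone coupling [14]. A weighted sum of these functions then controls the whole network.

## 3 Single-Block Case

Fix the constants

$$K=2\lceil5000/\eta\rceil,\qquad K_\ell=K(\ell+1)^2,\qquad W=12K+4,\qquad S=K(2W+1).$$

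**Definition 2 (Geared Block).** A block of depth $L\ge1$ is a complete $125$-ary tree of mona. Its $n=125^L$ leaves, at level $0$, are workers. The other nodes are *couriers*.

A monon $z$ at level $\ell$ completes one *tick* every $P_\ell$ steps, and its current tick is $c_z=\lfloor h_z/P_\ell\rfloor$. Here $P_0=K$, and the $P_\ell$ for $\ell\ge1$ are any integers with $1\le P_\ell\le60\cdot5^\ell$.

For each child $y$ of a level-$\ell$ courier $x$, fix an integer offset $0\le o_y<2P_\ell$ and impose

$$0\le c_y-w_y(h_x)\le K_{\ell-1}-1,\qquad\text{where } w_y(k)=\Big\lfloor\frac{k+o_y}{2P_\ell}\Big\rfloor. \tag{1}$$

The quantity $c_y-w_y$ is a bounded counter. The child increments it once per tick, and the courier decrements it once every *two* of its own ticks. The freedom in $P_\ell$ and $o_y$ lets a courier physically walk between the counters that it serves (Appendix B). A block contains fewer than $125n/124$ mona, and $h=0$ satisfies (1).

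### 3.1 Initial Estimates

**Bare Lock-Step.** To see why some machinery is needed, take $N$ mona with the single rule $\max h-\min h\le S$. Compare them with $N$ independent stationary walks reflected in $\{0,\dots,S\}$, driven by the same attempted moves.

Until some monon reaches $S+1$, each monon stays at or below its comparison walk, because its backward moves can be blocked only at positions $\le0$. Reaching $S+1$ requires all mona, and hence all comparison walks, to be positive. Each comparison walk is at $0$ with probability at least $\alpha=e^{-\varepsilon S}/(S+1)$. Adding the initial probability that all are positive to the expected number of later entries into that event gives

$$\Pr(\text{some monon reaches }S+1\text{ by time }t)\le(1+Nt)(1-\alpha)^{N-1}.$$

For fixed $S$, the machine stalls for a time exponential in $N$.

**Friction Balance.** The following heuristic explains Definition 2 and is not used in the proof. A level-$\ell$ tick is worth $2^{-\ell}$ worker ticks. The counters can therefore widen with $\ell$, making their boundaries almost harmless, while the total play $\sum_\ell2^{-\ell}K_\ell$ stays finite.

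The price is that a level-$\ell$ courier takes $O(10^\ell)$ steps per worker tick, and dissipation grows as the square of speed. There is only one such courier per $125^\ell$ workers, however, and $\sum_\ell(100/125)^\ell$ converges.

### 3.2 Exact Results

**Period and Width.** Let $\pi_z=2^\ell P_\ell$ for $z$ at level $\ell$. The constraints (1) are invariant under $h\mapsto h+\pi$, which advances every worker by $K$ steps. Summing over levels gives

$$nK\le H(\pi)\le n(K+6). \tag{2}$$

By (1), the difference $h_y/P_{\ell-1}-h_x/(2P_\ell)$ lies in $(-1,K_{\ell-1}+1)$. Divide by $2^{\ell-1}$ and sum along the path to the root, using $\sum_{j\ge0}(j+1)^22^{-j}=12$. This places $h_z/\pi_z-h_{\rm root}/\pi_{\rm root}$ in $(-2,12K+2)$. Hence, in every state and for all $z,z'$ in the block,

$$|h_z/\pi_z-h_{z'}/\pi_{z'}|\le W. \tag{3}$$

In particular, workers in one block differ by at most $KW<S$ steps. There are also only finitely many states modulo $\pi$.

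**Monotonicity.** Each inequality in (1) compares non-decreasing functions of single coordinates. The phase space is therefore closed under coordinatewise maxima and minima.

Drive two states $h\le h'$ by the same attempted moves. If $h_z=h'_z$ and $h+e_z$ is allowed, then so is $h'+e_z=\max(h',h+e_z)$. The symmetric statement holds for backward moves. The coupling therefore preserves order.

**Windows.** Let $x$ be at level $\ell$, and consider the states of its subtree that satisfy the constraints internal to that subtree. A *window* of $x$ is the set of such states with $c_x$ in a given run of $K_\ell$ consecutive ticks.

The states with $h_x=k$ form a product of $125$ windows, one for each child. By induction, their number does not depend on $k$. For a function $f$ of the subtree's state, write $\bar f(a)$ for its uniform average over the states with $c_x=a$.

**Mean Displacement.** Restrict $H$ to the subtree of $x$, and put $\sigma_\ell=2^{-\ell}H(\pi)$. Thus $\sigma_0=K$ and $2\sigma_\ell=2P_\ell+125\sigma_{\ell-1}$. We claim that

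$$\bar H(a+2)-\bar H(a)=2\sigma_\ell. \tag{4}$$

This is clear for $\ell=0$, so suppose that it holds at level $\ell-1$. Shifting a child's window by one tick replaces its lowest tick by one that is $K_{\ell-1}$ ticks higher. Since $K_{\ell-1}$ is even, this raises the mean of $H$ over that window by exactly $\sigma_{\ell-1}$. Increasing $h_x$ by $2P_\ell$ shifts each of the $125$ windows once, which gives (4).

### 3.3 Bounded Results

Write $\nabla_zf(h)=f(h+e_z)-f(h)$. For a window $X$, let $\langle\cdot\rangle_X$ be the uniform average and put

$$\mathcal E_X(f)=\Big\langle\sum_{z:\,h+e_z\in X}(\nabla_zf)^2\Big\rangle_X .$$

The first two bounds below are geometric and do not involve $b$.

**Resistance of a Window.** Set $\omega_\ell=K_{\ell-1}/(K_{\ell-1}-4)$, and define

$$\Gamma_0=K^2,\qquad\Gamma_\ell=\omega_\ell^{126}\Big(1+\frac{160}{K_\ell}\Big)\Big(\frac{125}4\Gamma_{\ell-1}+P_\ell^2\Big).$$

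We show that for every level-$\ell$ window $X$, every $f$, and all ticks $a<a'$ in $X$,

$$|\bar f(a')-\bar f(a)|^2\le K_\ell^2\,\Gamma_\ell\,\mathcal E_X(f). \tag{5}$$

At level $0$ the window is a path on $K_0K$ points. Cauchy–Schwarz gives $(\max f-\min f)^2\le(K_0K)^2\mathcal E_X(f)$, which implies (5).

Now let $x$ be at level $\ell\ge1$, and abbreviate $\omega=\omega_\ell$ and $K_-=K_{\ell-1}$. Average the sum defining $\mathcal E_X$ over the states with $h_x=k$. Let $d_x(k)$ be the part due to $x$ itself, and $d_y(k)$ the part due to the whole subtree of child $y$. With bars denoting averages over a tick,

$$\sum_j\Big(\bar d_x(j)+\sum_y\bar d_y(j)\Big)=K_\ell\,\mathcal E_X(f). \tag{6}$$

Call a distribution $\nu_y$ on the ticks of $y$ *admissible at $k$* if it is supported on the ticks allowed by (1) when $h_x=k$, and gives no tick probability above $1/(K_--4)$. For a family $\nu=(\nu_y)$ of admissible distributions, define $F(k;\nu)$ as follows. Set $h_x=k$, draw each $c_y$ independently from $\nu_y$, draw each child's subtree uniformly given $c_y$, and take the mean of $f$. Each child's subtree then has density at most $\omega$ relative to the uniform law on its window.

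Suppose that $\nu$ and $\nu'$ differ only at $y$, by total variation distance $\delta$. Freeze the other $124$ subtrees and apply (5) to the window of $y$. Averaging over the frozen subtrees, whose joint density is at most $\omega^{124}$, gives by Jensen's inequality

$$|F(k;\nu)-F(k;\nu')|\le\delta K_-\,\omega^{62}\sqrt{\Gamma_{\ell-1}\,d_y(k)}. \tag{7}$$

If $\nu$ is admissible at both $k$ and $k+1$, then $x$ can step while all its descendants stay still. Their joint density is at most $\omega^{125}$, so

$$|F(k+1;\nu)-F(k;\nu)|\le\omega^{63}\sqrt{d_x(k)}. \tag{8}$$

We now slide slightly narrowed distributions along with the courier. Let $\rho_j$ be the law of the integer part of a uniform point of

$$I_j=[\,j/2+2,\ j/2+K_--2\,).$$

If $k$ lies in tick $j-1$, $j$ or $j+1$, then $j/2-3/2<w_y(k)<j/2+2$. Hence $I_j\subset[w_y(k),w_y(k)+K_-)$. So $\rho_j$ is admissible at every such $k$, and its distance from the uniform law on the allowed ticks is at most $4/K_-$. The distance between $\rho_j$ and $\rho_{j+1}$ is at most $1/(2(K_--4))$.

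Pass from $\bar f(a)$ to $\bar f(a')$ in three stages, always changing the children one at a time.

1. With $h_x$ uniform in tick $a$, change every child's distribution from uniform to $\rho_a$.
2. For $j=a,\dots,a'-1$, with $h_x$ uniform in tick $j$, change every child's distribution from $\rho_j$ to $\rho_{j+1}$. Then advance $h_x$ by $P_\ell$ single steps.
3. With $h_x$ uniform in tick $a'$, change every child's distribution from $\rho_{a'}$ back to uniform.

Over the whole procedure, each step $k\mapsto k+1$ is used with total probability at most one. Applying (7), (8) and Jensen's inequality within each tick gives

$$|\bar f(a')-\bar f(a)|\le\omega^{63}\sum_{j=a}^{a'}\Big(\frac{t_j}2\sqrt{\Gamma_{\ell-1}}\sum_y\sqrt{\bar d_y(j)}+P_\ell\sqrt{\bar d_x(j)}\Big),$$

where $t_a=t_{a'}=9$ and $t_j=1$ otherwise. Since $\sum_jt_j^2\le K_\ell+160$, Cauchy–Schwarz and (6) yield (5).

To solve the recursion, note that $\log\omega_\ell\le5/K_{\ell-1}$. The product of all the prefactors $\omega_\ell^{126}(1+160/K_\ell)$ is therefore at most

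$$\exp\big([630\,\zeta(2)+160(\zeta(2)-1)]/K\big)\le e^{1140/K}.$$

Also $\sum_{\ell\ge1}(4/125)^\ell P_\ell^2\le3600\sum_{\ell\ge1}(4/5)^\ell=14400$. As $K\ge10^4$, we obtain

$$\Gamma_\ell\le e^{1140/K}(K^2+14400)(125/4)^\ell\le e^{1200/K}K^2(125/4)^\ell. \tag{9}$$

**Variance within a Window.** Let $\Lambda_\ell=\sum_{j\le\ell}K_j^2\Gamma_j$. We show that every level-$\ell$ window satisfies

$$\operatorname{Var}_X f\le\Lambda_\ell\,\mathcal E_X(f). \tag{10}$$

The bound on $\max f-\min f$ above covers level $0$. For $\ell\ge1$, let $\phi(k)$ be the mean of $f$ given $h_x=k$, and split the variance as

$$\operatorname{Var}_Xf=\langle\operatorname{Var}(f\mid h_x)\rangle_X+\langle\operatorname{Var}(\phi(h_x)\mid c_x)\rangle_X+\operatorname{Var}_X\bar f(c_x).$$

Given $h_x$, the children's subtrees are independent. By the Efron–Stein inequality and induction, the first term is at most $\Lambda_{\ell-1}\mathcal E_X(f)$. By (5), the third term is at most $\frac14K_\ell^2\Gamma_\ell\mathcal E_X(f)$.

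For the second term, take $k$ in tick $j$ and give every child the distribution $\rho_j$. Then (7) and Cauchy–Schwarz give

$$|\phi(k)-F(k;\rho_j)|^2\le16\cdot125\,\omega^{124}\,\Gamma_{\ell-1}\sum_yd_y(k)\le64\,\Gamma_\ell\sum_yd_y(k).$$

By (8), $F(\cdot\,;\rho_j)$ varies over tick $j$ by at most $(\Gamma_\ell\bar d_x(j))^{1/2}$. The variance of $\phi$ on that tick is therefore at most $65\Gamma_\ell(\bar d_x(j)+\sum_y\bar d_y(j))$. So the second term is at most $65\Gamma_\ell\mathcal E_X(f)$. Since $65+K_\ell^2/4\le K_\ell^2$, this proves (10).

Applied to indicator functions, (10) shows that windows are connected. Consecutive windows of the root overlap, so the block's phase space is connected too.

**Response to the Bias.** From now on assume that

$$n\le b^{-9/8}.$$

For $\pi$-periodic functions on the block's phase space, let $\langle\cdot\rangle$ be the uniform average over states modulo $\pi$. Summing over allowed forward moves, define

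$$Q(f)=\Big\langle\sum_z\big(\sqrt p\,f(h)-\sqrt q\,f(h+e_z)\big)^2\Big\rangle=q\Big\langle\sum_z(\nabla_zf-\beta f)^2\Big\rangle .$$

We show that for small $b$, every periodic $f$ satisfies

$$Q(f)\ge\Big(1-\frac\eta4\Big)\frac{nb^2}2\,\langle f^2\rangle. \tag{11}$$

Normalise $\langle f^2\rangle=1$ and put $D=\sqrt{Q(f)/q}$. As $q\beta^2\ge b^2/2$, it suffices to prove that $D\ge(1-\eta/8)\beta\sqrt n$. We may assume $D\le\beta\sqrt n$. The block has fewer than $2n$ mona, so the triangle inequality gives $\langle\sum_z(\nabla_zf)^2\rangle\le9\beta^2n$.

Let $X_a$ be the root window whose lowest tick is $a$, and let $\mathbb E_a$ average over $a$ modulo $2^L$. Then $\mathbb E_a\langle\cdot\rangle_{X_a}=\langle\cdot\rangle$ on periodic functions. Put

$$J=K_L-2,\qquad m_a=\tfrac12\big(\bar f(a)+\bar f(a+J)\big),\qquad\xi^2=\mathbb E_a\langle(f-m_a)^2\rangle_{X_a}.$$

By (5) and (10),

$$\xi^2\le2\Lambda_L\,\mathbb E_a\mathcal E_{X_a}(f)\le18\,\Lambda_L\beta^2n.$$

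By (9), $\Lambda_L=O_\eta((L+1)^4n\,4^{-L})$, and $4^L\ge n^{1/4}$. Therefore

$$\xi^2=O_\eta\big((L+1)^4n^{7/4}b^2\big)=O_\eta\big(b^{1/32}\log^4(1/b)\big). \tag{12}$$

The factor $4^{-L}$ comes from the gearing. It allows $n$ to exceed $1/b$, which Section 4 will need.

On $X_a$, consider the test function $g_a=f-\beta m_aH$. Since $J$ is even, (4) gives

$$\bar g_a(a)-\bar g_a(a+J)=\bar f(a)-\bar f(a+J)+\beta J\sigma_Lm_a .$$

Multiply by $m_a$ and average over $a$. The terms in $\bar f$ become $\frac12\mathbb E_a[\bar f(a)^2-\bar f(a+J)^2]$, which vanishes by periodicity. Bounding the left side by (5) and Cauchy–Schwarz leaves

$$\beta J\sigma_L\,(\mathbb E_am_a^2)^{1/2}\le K_L\sqrt{\Gamma_L}\,\big(\mathbb E_a\mathcal E_{X_a}(g_a)\big)^{1/2}.$$

We estimate the three ingredients of this inequality.

- The triangle inequality gives $(\mathbb E_am_a^2)^{1/2}\ge1-\xi$.
- Since $\nabla_zg_a=(\nabla_zf-\beta f)+\beta(f-m_a)$, the last factor is at most $D+\beta\xi\sqrt{2n}$.
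- By (2) and (9), $\sigma_L/\sqrt{\Gamma_L}\ge e^{-600/K}\sqrt n$.

Together these give

$$D\ge\beta\sqrt n\,\Big[\Big(1-\frac2{K_L}\Big)e^{-600/K}(1-\xi)-\sqrt2\,\xi\Big].$$

As $K\ge10^4/\eta$, the bracket exceeds $1-\eta/8$ for small $b$, by (12). This proves (11).

**A Lyapunov Function.** Let $\mathcal A$ be the generator of the block, acting on functions. Put

$$s=\eta/4,\qquad\kappa=s\varepsilon H(\pi).$$

The functions satisfying $\psi(h+\pi)=e^{-\kappa}\psi(h)$ form a finite-dimensional space. On this space, $\mathcal A$ is an irreducible matrix with non-negative off-diagonal entries. By Perron–Frobenius there is a positive $\psi$ in the space with

$$\mathcal A\psi=-\gamma\psi,\qquad\psi(0)=1 .$$

The function $\chi=e^{-s\varepsilon H}$ lies in the same space, so $\psi$ is a positive multiple of $\lim_{t\to\infty}e^{\gamma t}e^{t\mathcal A}\chi$. Now $\chi$ is non-increasing in every coordinate, and the monotone coupling shows that $e^{t\mathcal A}$ preserves this property. Hence $\psi$ is non-increasing.

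To bound $\gamma$, put $r=1/s$ and $\mu=e^{\varepsilon H}$. Then $f=(\mu\psi^r)^{1/2}$ is periodic. Pairing each move with its reverse, and using $p\mu(h)=q\mu(h+e_z)$, gives

$$\gamma\langle f^2\rangle=-\langle\mu\psi^{r-1}\mathcal A\psi\rangle=\Big\langle\sum_zp\mu\,(\nabla_z\psi)(\nabla_z\psi^{r-1})\Big\rangle .$$

The Stroock–Varopoulos inequality states that

$$(\nabla_z\psi)(\nabla_z\psi^{r-1})\ge4s(1-s)\,(\nabla_z\psi^{r/2})^2.$$

It follows from Cauchy–Schwarz applied to $\int t^{r/2-1}\,dt$ between the two values of $\psi$. Since $\langle\sum_zp\mu(\nabla_z\psi^{r/2})^2\rangle=Q(f)$, the bound (11) yields

$$\gamma\ge2s(1-\eta/4)^2\,nb^2 .$$

By (2), $K\gamma/\kappa\ge(1-\eta/4)^2\,(2b^2/\varepsilon)\,K/(K+6)$. In summary, for small $b$,

$$\gamma\ge\Big(1-\frac{3\eta}5\Big)\frac{b\kappa}K,\qquad\frac\kappa K\ge\frac{\eta bn}2 . \tag{13}$$

## 4 Networked Case

**Assembly.** Let $n_*$ be the largest power of $125$ not exceeding $b^{-9/8}$. If $N\le n_*$, use one block, with $n$ the least power of $125$ that is at least $N$. Otherwise, distribute the workers arbitrarily among $\lceil N/n_*\rceil$ identical blocks with $n=n_*$. Fill unused leaves with idle workers.

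Finally, impose $|h_x-h_y|\le S$ on each edge of $G$ that joins two different blocks, and call these edges *links*. Edges inside a block satisfy this bound already, by (3). This proves part (a).

There are fewer than $125N$ leaves in total, and fewer than $1.001N$ if $N\ge1000\,b^{-9/8}$. Multiplying by $125/124$ to count the couriers proves part (c).

**Cost of a Link.** Write $h^B$ for the state of block $B$, and $\psi_B=\psi(h^B)$. The links cancel some moves that an isolated block would make. Cancelling a backward move can only lower the drift of $\psi_B$, as $\psi$ is non-increasing. Cancelling a forward move raises the drift by at most $\psi_B$.

Suppose that a link to $y\in B'$ cancels a forward move of $x\in B$. Then $h_x-h_y=S=K(2W+1)$. Identify the two blocks node by node and apply (3) in each. This gives $h^B\ge h^{B'}+\pi$, and hence

$$\psi_B\le e^{-\kappa}\psi_{B'}.$$

Thus a block is only ever held up by a block that is a whole period behind it. The generator $\mathcal A_G$ of the network satisfies

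$$\mathcal A_G\psi_B\le-\gamma\psi_B+e^{-\kappa}\sum_{\text{links }B\text{–}B'}\psi_{B'}. \tag{14}$$

**Lower Bound on Progress.** Let $\Delta=\exp(b^{-1/8})$, so that each block has at most $n\Delta$ links. Fix a worker $x$ in a block $B_0$. Summing over the blocks connected to $B_0$ by chains of links, set

$$\Psi=\sum_B(2n\Delta)^{-\operatorname{dist}(B,B_0)}\,\psi_B .$$

At most $(n\Delta)^j$ blocks lie at distance $j$, so $\Psi\le2$ in the initial state. The weights of linked blocks differ by a factor of at most $2n\Delta$. Therefore (14) gives

$$\mathcal A_G\Psi\le-\big(\gamma-2n^2\Delta^2e^{-\kappa}\big)\Psi .$$

With a single block there are no links, and the correction term is absent. With several blocks, $n>b^{-9/8}/125$, so (13) gives $\kappa\ge40\,b^{-1/8}$. The correction is then at most $2b^{-9/4}\exp(-38\,b^{-1/8})$. For small $b$ this is below $\eta^2b^2/5\le\frac{2\eta}5\,b\kappa/K$.

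In either case, (13) shows that

$$Z_t=\exp\big((1-\eta)b\kappa t/K\big)\,\Psi(h(t))$$

is a non-negative supermartingale with $Z_0\le2$.

By (3), $h^{B_0}\le k\pi$ for the integer $k=\lceil h_x/K+W\rceil$, and $k\le(h_x+S)/K$. Monotonicity of $\psi$ then gives

$$\Psi\ge\psi_{B_0}\ge e^{-\kappa k}\ge e^{-\kappa(h_x+S)/K}.$$

So $h_x(t)\le(1-\eta)bt-S-u$ forces $Z_t\ge e^{\kappa u/K}$. By the maximal inequality for non-negative supermartingales, the probability that this ever happens is at most $2e^{-\kappa u/K}$. Finally, (13) and the choice of $n$ give

$$\kappa/K\ge\eta\min\{bN,b^{-1/8}\}/250 .$$

Restoring $\lambda$ proves part (b), and with it the Theorem. ∎

**Circuits and Barriers.** Take $u=S$ in part (b) and sum over the workers. A circuit of depth $T$, run as in Section 2, is complete at time

$$\frac{(T+2)S}{(1-\eta)b\lambda}$$

and at all later times, except with probability at most $2N\exp(-\eta S\min\{bN,b^{-1/8}\}/250)$. For $N$ between $b^{-9/8}$ and any fixed power of $1/b$, this probability is smaller than every power of $b$ as $b\to0$. In that range there is no additive $b^{-2}$ delay and no logarithmic factor.

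The graph $G$ may be complete whenever $N\le\exp(b^{-1/8})$. All $N$ workers then pass a global barrier every $O(1/b\lambda)$ units of time. These are the same constraints on the workers that stalled in Section 3.1, now with couriers added.

## 5 Conclusion

In the uniform-bias model of [2], all workers can communicate at once at rate $(1-\eta)b\lambda$, with latency $O_\eta(1/b\lambda)$. Appendix A shows that no periodic design with $M<1.01N$ mona can give all workers a speed above $1.006\,b\lambda$ for small $b$. The optimal synchronisation rate is therefore of order $b\lambda$, a factor $1/b$ above the bound proposed in [2].

The entropic argument in [2] charges for bringing together mona that have already diffused apart. Here they never diffuse apart. The number of states of a block is the same at every position of its root, so a round of communication has nothing to erase.

Consider a machine of radius $R$, with $N\sim R^3$ workers and power $\sim R^2$. By Appendix A, the design produces entropy at rate $O(Nb^2\lambda)$, so it can afford $b\sim R^{-1/2}$. By Appendix B, a three-dimensional reversible circuit with local gates needs only local interactions. Its total rate of communicating operations is

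$$Nb\lambda\sim R^{5/2}\sim\sqrt{AV},$$

compared with $\sim R^2$ for the parallel designs of [2].

The result is asymptotic. We have not optimised the constants, and the proof gives a very large $S$ and a very small $b_0$. The block size is chosen with knowledge of $b$, and constraints are assumed never to be violated, as in [2]. We make no claim about non-Brownian architectures. Finding a clock with practical constants, and making it tolerate faults, remain open problems.

## Appendix A: Speed Limit and Dissipation

The following standard entropy-production argument is a version of the bound in [1]. Consider any connected periodic phase space for $M$ mona with finitely many states modulo its period. Independent components can be treated separately. Let $\nu$ be the stationary law modulo the period, and $v_z$ the long-run speed of monon $z$.

For each allowed forward move, put $j_+=p\lambda\nu(h)$ and $j_-=q\lambda\nu(h+e_z)$. In units of $k_B$, the rate of entropy production is

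$$\dot\Sigma=\sum(j_+-j_-)\log(j_+/j_-)=\varepsilon\sum_zv_z,$$

because the terms in $\log\nu$ cancel by stationarity.

Each summand is at least $2(j_+-j_-)^2/(j_++j_-)$. For each monon, the sum of $j_++j_-$ over its moves is at most $\lambda$. Two applications of Cauchy–Schwarz give

$$\frac2\lambda\sum_zv_z^2\le\dot\Sigma\le\varepsilon\Big(M\sum_zv_z^2\Big)^{1/2}.$$

Hence $\sum_zv_z^2\le M(\varepsilon\lambda/2)^2$ and $\dot\Sigma\le M\varepsilon^2\lambda/2$. The latter equals the dissipation of $M$ isolated mona, to leading order in $b$. The slowest of $N$ workers has speed at most

$$\frac{\varepsilon\lambda}2\sqrt{M/N}=\big(1+O(b^2)\big)\,b\lambda\sqrt{M/N}.$$

## Appendix B: Lattice Layout

Place the workers on the sites of a cube in $\mathbb Z^3$, and take the blocks to be aligned subcubes of side $5^L$. Pad the boundary with idle workers. This costs at most a constant factor, which tends to one when the side of the machine is much larger than $5^L$. The proofs of (a) and (b) are unaffected.

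A level-$\ell$ courier serves an aligned cube of side $5^\ell$. A worker's counter from (1) sits at its own site. A level-$\ell$ courier's own counter sits at offset $5^{\ell-1}(1,1,1)$ from the lowest corner of its cube.

The counters of a courier's children then form a $5\times5\times5$ grid with spacing $5^{\ell-1}$. The courier follows a closed, axis-parallel track that snakes through this grid and returns to its own counter. The track has length at most $124\cdot5^{\ell-1}+6\cdot5^\ell$. Allowing $126$ further steps for counter operations gives $P_\ell\le60\cdot5^\ell$, as Definition 2 requires.

One circuit of the track is one tick, and its last step increments the courier's own counter. The root idles on that step. On alternate circuits, the courier decrements each child's counter as it passes. A step is blocked exactly when it would take a counter out of range, which realises (1). A link between nearby workers is one more counter, with $2S+1$ values.

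For $\ell\ge2$, each segment of track has two fixed coordinates of $5$-adic valuation $\ell-2$ or $\ell-1$. Tracks of the same level lie in disjoint cubes, so each site lies on at most seven tracks. A level-$\ell$ counter needs $O(\log K+\log(\ell+1))$ bits. The clock therefore uses a bounded length of track and a bounded number of bits per worker on average, and every transition is local.
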